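# How Far Can Revenue Equivalence Fail?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the revenues of the first-price and the second-price auction when bidders draw independent private values from different distributions. Either auction can earn more, and we determine by how much. For any number of bidders, arbitrary distributions on $[0,1]$, and every equilibrium without overbidding, the two expected revenues differ by at most $1/e$. This constant is sharp in both directions. With two bidders, first-price revenue is at least the square of second-price revenue, so the largest possible loss from the first-price auction is exactly $1/4$. For regular distributions we also obtain a multiplicative comparison, which holds in only one direction: the first-price auction always earns at least $1/16$ of the second-price revenue, whereas the second-price auction can earn an arbitrarily small fraction of the first-price revenue.

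***Keywords:*** asymmetric auctions; revenue equivalence; first-price auction; second-price auction; regular distributions.

## 1 Introduction

Suppose that the owner of an object must choose between a first-price and a second-price auction. If the bidders' values are independent and identically distributed, the choice has no effect on her expected revenue (Vickrey, 1961; Myerson, 1981; Riley and Samuelson, 1981). If the distributions differ, either auction may be the better one (Vickrey, 1961; Maskin and Riley, 2000). In this paper we ask how large the difference can be.

The question is hard to approach by solving for equilibrium. Even for two bidders with uniform values on different intervals, a general solution came fifty years after Vickrey (Kaplan and Zamir, 2012). The literature has therefore concentrated on the sign of the difference in special cases. Maskin and Riley (2000) and Kirkegaard (2012) give sufficient conditions for a ranking, mainly with two bidders. Doni and Menicucci (2013) treat binary values, and Kirkegaard (2016) shows that the ranking can change with the number of bidders. Near symmetry, the difference is of second order (Fibich, Gavious and Sela, 2004), yet it can favor the second-price auction even for nearly uniform distributions (Gavious and Minchuk, 2014). To our knowledge, no nontrivial bound on the difference was known for general distributions.

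Bounds that hold across all equilibria are available for other quantities. Jin and Lu (2023) show that the first-price auction realizes at least $1-1/e^2$ of the efficient surplus. Hartline, Hoy and Taggart (2014) compare its revenue with the optimal revenue, but they need either individual monopoly reserves or a duplicate of every bidder. Feldman, Lucier and Nisan (2016) compare its revenue with the second-highest value when values are commonly known. Bergemann, Brooks and Morris (2017, 2019) compare formats by their worst case over information structures. These results do not bound the difference between the two standard auctions in the asymmetric private-value model.

We normalize values to $[0,1]$ and write $R$ and $S$ for the expected first-price and second-price revenues. Our main result is that
$$|R-S|\le 1/e,$$
and that $1/e$ cannot be lowered in either direction. The result allows any number of bidders, atoms, mixed strategies, and any tie-breaking rule. We also find the smallest $S$ compatible with each $R$, and the smallest $R$ compatible with each $S\le 1-1/e$.

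With two bidders we show that $R\ge S^2$. The seller then loses at most $1/4$ by choosing the first-price auction. This loss occurs in the two-point example of Maskin and Riley (2000), which is therefore the worst two-bidder case.

Without restrictions on the distributions, each revenue can be a negligible fraction of the other. Myerson's regularity condition removes exactly one of these two possibilities. It guarantees $R\ge S/16$, while $R/S$ remains unbounded. Table 1 collects the results.

**Table 1: Summary of results** ($W$ is the expected highest value)

| Setting | Loss from the first-price auction | Gain from the first-price auction |
|---|---|---|
| Any $n$ | $S-R\le 1/e$, approached as $n\to\infty$ | $R-S\le 1/e$, attained for every $n$ |
| $n=2$ | $R\ge S^2$ and $S-R\le 1/4$, attained | $R-S\le 1/e$, attained |
| Regular values | $R\ge S/16$ | $R/S$ is unbounded |
| Relative to surplus | $S-R\le W/2$ | $R-S\le W/e$, attained |

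The difficult direction is the bound on the loss. We condition on all bids being at most $b$ and follow the expected excess of the second-highest value over the price as $b$ rises. The incentives of the bidder with the highest value limit the rate at which new excess is created. The upper bound on values forces old excess to disappear at a minimum rate. Together these facts give one linear differential inequality, whatever the number of bidders. Conditioning on the price and invoking the incentives of the strongest bidder are also the devices of Chen, Jin, Lu and Tang (2026) in their short proof of the Jin–Lu welfare bound. The recursion for the excess is the new step here.

Section 2 sets up the model, Section 3 states the sharp bounds, and Section 4 proves them. Section 5 treats regular distributions. Section 6 discusses the normalization, reserve prices, and the constants that remain undetermined. Section 7 concludes, and Appendix A contains the remaining proofs.

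## 2 Model

### 2.1 Values and auctions

There are $n\ge2$ risk-neutral bidders. Their private values $v_i\in[0,1]$ are independent, with arbitrary distribution functions $F_i$. Let $V$ and $Z$ be the highest and the second-highest value. Neither auction has a reserve price. Bidders are truthful in the second-price auction, so its revenue is $S=\mathbb E[Z]$.

In the first-price auction a highest bidder wins and pays his bid. The tie-breaking rule is arbitrary. It may be random, and it may depend on values, as is sometimes needed for existence (Jackson, Simon, Swinkels and Zame, 2002). An *equilibrium* is a Bayes–Nash equilibrium, possibly mixed, in which every bid satisfies $0\le b_i\le v_i$.

### 2.2 Equilibrium conditions

Fix an equilibrium. Let $B_i$ be the distribution function of $b_i$, and put
$$X_i=\prod_{k\ne i}B_k,\qquad H=\prod_k B_k .$$
The price $P=\max_i b_i$ has distribution function $H$, and $R=\mathbb E[P]$. Let $\underline b$ and $\bar b$ be the smallest and largest points of its support.

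A bidder $i$ who has value $v$ and bids $\beta$ earns at most $(v-\beta)X_i(\beta)$. By bidding slightly above $b$, he secures a payoff arbitrarily close to $(v-b)X_i(b)$. Hence, almost surely,
$$(v-\beta)X_i(\beta)\ge (v-b)X_i(b)\qquad\text{for all } b\ge0. \tag{1}$$
We call $(v,\beta)$ a *best-response pair* for $i$ if $0\le\beta\le v\le1$, $B_i(\beta)>0$, and (1) holds. The realized pair $(v_i,b_i)$ is almost surely of this kind.

The same comparison with $b=\beta$ shows that a bidder with $v>\beta$ wins with probability exactly $X_i(\beta)$. This gives a second property.

**(T)** Almost surely, every bidder who submits a highest bid, and whose value exceeds that bid, wins.

Our bounds use the equilibrium assumption only through (1) and (T).

## 3 Main results

Define
$$g(s)=(1-s)\log\frac1{1-s},\qquad s\in[0,1],$$
with $g(1)=0$. The function $g$ is concave. It increases on $[0,1-1/e]$, and its maximum is $g(1-1/e)=1/e$.

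**Theorem 1.** *For all value distributions, all $n\ge 2$, and every equilibrium,*
$$R-S\le g(R)\qquad\text{and}\qquad S-R\le g\big(\min\{S,\,1-1/e\}\big).$$
*In particular, $|R-S|\le1/e$. For every $n$ and every $R\in(0,1)$, the first inequality holds with equality in some equilibrium. For every $S\in(0,1-1/e]$, equality in the second is approached as $n\to\infty$.*

With two bidders the possible loss is smaller, and we obtain the exact bound at every level of $S$.

**Theorem 2.** *If $n=2$, every equilibrium satisfies $R\ge S^2$, and hence $S-R\le1/4$. For every $S\in(0,1)$, some equilibrium has $R=S^2$.*

Two examples establish the sharpness claims. In both, $u\in(0,1)$ is a parameter, and bidder 1 has value 1 and wins all ties.

**Example 1 (largest loss).** Each bidder $i\ge2$ has value 0 with probability $u^{1/(n-1)}$ and value 1 otherwise. Let every bidder have the bid distribution
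$$B(b)=\Big(\frac{u}{1-b}\Big)^{1/(n-1)},\qquad b\in[0,1-u],$$
where a bidder $i\ge 2$ bids zero exactly when his value is zero. Then $X_i(b)=u/(1-b)$. A bidder with value 1 earns $u$ from each bid that he uses and no more from any other, so this is an equilibrium. We have $S=1-u$ and
$$S-R=\int_0^{1-u}B(b)^n\,db=(n-1)\,u\,\big(1-u^{1/(n-1)}\big).$$
For $n=2$ this gives $R=S^2$, and $u=1/2$ is the example of Maskin and Riley (2000). As $n\to\infty$, the loss tends to $u\log(1/u)=g(S)$. For fixed $n$, its maximum over $u$ is $(1-1/n)^n$.

The loss arises because bidder 1 sometimes bids zero, hoping that no rival wants the object. The tie-breaking rule is immaterial if bidders with value zero stay out.

**Example 2 (largest gain).** Bidder 2 has distribution $F_2(v)=u/(1-v)$ on $[0,1-u]$ and bids his value. Any further bidders have value 0. Bidder 1 earns $u$ from every bid in $[0,1-u]$, and he bids $1-u$. No rival can win at a profit, so this is an equilibrium. Here $R=1-u$ and
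$$R-S=\int_0^{1-u}F_2(v)\,dv=u\log(1/u)=g(R).$$

The conclusion does not depend on bidder 2 bidding his full value. Keep his bid distribution, and let each positive bid $b$ come from the value $b+\varepsilon$, where $0<\varepsilon\le u$. Let $B_1(b)=e^{-(1-u-b)/\varepsilon}$ on $[0,1-u]$. This is again an equilibrium, and its revenues converge to those above as $\varepsilon\to0$.

## 4 Outline of the proof

The argument has four steps.

1. We show that $1/X_i$ is convex on the range of prices. This yields two-sided bounds on the growth of $X_i$ (Lemmas 1 and 2) and lets us start a recursion at the lowest price (Lemma 3).
2. We bound $R-S$ using the winner's downward deviations.
3. We bound $S-R$ in terms of the highest bid $\bar b$, through the recursion (Proposition 1).
4. For two bidders we show that $S\le\bar b$ (Proposition 2).

### 4.1 Preliminary lemmas

The lemmas below restate, without derivatives, structural facts about first-price equilibria due to Jin and Lu (2023, Section 2). In particular, convexity of $1/X_i$ corresponds to their monotonicity of the bid-to-value mappings. We include direct proofs that cover our tie-breaking rules.

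**Lemma 1.** *Suppose $\underline b<\bar b$. Then $\bar b<1$, and no $B_i$ has an atom in $(\underline b,\bar b]$. Each $1/X_i$ is convex on $(\underline b,\bar b]$. For every $m\in(\underline b,\bar b]$ and every $i$, there is $\psi\in(m,1]$ such that*
$$\frac{X_i(m)}{X_i(b)}\ge\frac{\psi-b}{\psi-m}\qquad\text{for all } b\in(\underline b,\bar b]. \tag{2}$$

*Proof.* See Appendix A.1. ∎

**Lemma 2.** *(a) If $\underline b<b<b'\le\bar b$, then $X_i(b)/X_i(b')\le(1-b')/(1-b)$ for every $i$.*

*(b) If $(v,\beta)$ is a best-response pair for $i$ and $v>\underline b$, then $\beta\ge\underline b$, and $(v-c)X_i(c)$ is nonincreasing in $c$ on $[\beta,v]$.*

*Proof.* See Appendix A.2. ∎

Part (b) has the following consequence. If $\underline b<b<b'\le\bar b$ and $(v,\beta)$ is a best-response pair for $i$ with $\beta\le b$, then
$$\Big(1-\frac{X_i(b)}{X_i(b')}\Big)(v-b)^+\le b'-b. \tag{3}$$
For $v\le b'$ this is trivial. For $v>b'$ it rearranges $(v-b')X_i(b')\le(v-b)X_i(b)$.

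For $b>\underline b$, write $\mathbb E_b$ for the expectation conditional on $P\le b$, and define
$$D(b)=\mathbb E_b\big[(Z-P)^+\big].$$

**Lemma 3.** *Almost surely, $P=\underline b$ implies $Z\le\underline b$. Moreover, $D(b)\to0$ as $b\downarrow\underline b$.*

*Proof.* See Appendix A.3. ∎

### 4.2 The gain from the first-price auction

This direction is elementary. It uses the familiar bound that a bidder's payoff places on the distribution of rival bids, as in Syrgkanis and Tardos (2013) and Hartline, Hoy and Taggart (2014).

Condition on bidder $i$ winning with the pair $(v,\beta)$, and let $Y$ be the highest rival bid. Nobody overbids, so $Z\ge Y$. If $v>\beta$, then by (T) the winning event is $\{Y\le\beta\}$, up to a null set. By (1), for $b<\beta$,
$$\Pr(Y\le b\mid i\text{ wins with }(v,\beta))\le\frac{v-\beta}{v-b}\le\frac{1-\beta}{1-b}. \tag{4}$$
If $v=\beta$, then (1) gives $X_i(b)=0$ for $b<\beta$, so (4) holds as well.

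Integrating (4) over $b\in[0,\beta]$ shows that the conditional expectation of $P-Y$ is at most $g(\beta)$. By concavity,
$$R-S\le\mathbb E[P-Y]\le\mathbb E[g(P)]\le g(R).$$

### 4.3 The loss from the first-price auction

**Proposition 1.** *In every equilibrium, $\mathbb E[(Z-P)^+]\le g(\bar b)$.*

The idea is as follows. As $b$ rises, the rivals of the bidder with the highest value $V$ place new top bids at some rate. Each such bid replaces the old excess $(Z-P)^+$ by at most $(V-b)^+$. By Lemma 2, the rate is at least $1/(1-b)$, and it is at most $1/(V-b)$ when $V>b$. This suggests $D'\le 1-D/(1-b)$. We prove a finite-difference version.

*Proof.* If $\underline b=\bar b$, Lemma 3 gives the result. Otherwise fix $\underline b<b<b'\le\bar b$, and put
$$\rho_i=\frac{X_i(b)}{X_i(b')},\qquad \eta=\log\frac{H(b')}{H(b)}.$$

Draw a profile of value–bid pairs conditional on $P\le b$. The pairs are independent under this conditioning. Independently *mark* each bidder $i$ with probability $p_i=1-B_i(b)/B_i(b')$. Replace each marked bidder's pair by a fresh draw conditional on $b<b_i\le b'$. The new profile has the law conditional on $P\le b'$.

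Let $V,Z,P$ refer to the original profile and $Z',P'$ to the new one. Let $j$ be a bidder with the highest value in the original profile, chosen independently of the marks. There are three cases.

- *No bidder other than $j$ is marked.* This has probability $\rho_j$. Then $Z'\le\max_{i\ne j}v_i=Z$ and $P'\ge P$, so $(Z'-P')^+\le(Z-P)^+$.
- *Exactly one bidder is marked, and he is not $j$.* This has probability at most $1-\rho_j$. Only one value changes, so $Z'\le V$. Also $P'>b$, so $(Z'-P')^+\le(V-b)^+$.
- *At least two bidders are marked.* This has probability at most $(\sum_ip_i)^2\le\eta^2$, and $(Z'-P')^+\le1$.

Therefore
$$D(b')\le\mathbb E_b\big[\rho_j\,(Z-P)^+ +(1-\rho_j)(V-b)^+\big]+\eta^2 .$$
Apply Lemma 2(a) to the first term, and apply (3) to bidder $j$ in the second. Dividing by $1-b'$ gives
$$\frac{D(b')}{1-b'}\le\frac{D(b)}{1-b}+\frac{b'-b+\eta^2}{1-b'}. \tag{5}$$

Fix $c\in(\underline b,\bar b)$ and sum (5) over a partition of $[c,\bar b]$. The numbers $\eta$ sum to $\log(1/H(c))$. Their maximum tends to zero with the mesh, because $\log H$ is continuous on $[c,\bar b]$. Since $\bar b<1$, the terms in $\eta^2$ vanish in the limit, and
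$$\frac{D(\bar b)}{1-\bar b}\le\frac{D(c)}{1-c}+\log\frac{1-c}{1-\bar b}.$$
Let $c\downarrow\underline b$. By Lemma 3,
$$\mathbb E[(Z-P)^+]=D(\bar b)\le(1-\bar b)\log\frac{1-\underline b}{1-\bar b}\le g(\bar b). \qquad\blacksquare$$

*Proof of Theorem 1.* Section 4.2 proves the first inequality. Proposition 1 gives $S-R\le g(\bar b)\le1/e$, which proves the second when $S\ge1-1/e$.

Now let $S<1-1/e$. If $\bar b\le S$, then $S-R\le g(\bar b)\le g(S)$. Suppose instead that $\bar b>S$. Lemma 2(a) gives $H(b)\le X_1(b)\le(1-\bar b)/(1-b)$ on $(\underline b,\bar b)$, and $H$ vanishes below $\underline b$. Hence
$$R=\bar b-\int_0^{\bar b}H(b)\,db\ge\bar b-g(\bar b)\ge S-g(S).$$
The last step holds because $s-g(s)$ is increasing. Examples 1 and 2 give sharpness. ∎

### 4.4 The case with $n=2$

**Proposition 2.** *If $n=2$, then $S\le\bar b$.*

*Proof.* By Lemma 3 we may assume $\underline b<\bar b$. For $p\in(0,1]$, define
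$$m(p)=\min\{v:\max(F_1(v),F_2(v))\ge p\},\qquad \gamma(p)=\min\{b\ge\underline b:\min(B_1(b),B_2(b))\ge p\}.$$
Then
$$S=\int_0^1(1-F_1)(1-F_2)\,dv\le\int_0^1\big(1-\max(F_1,F_2)\big)\,dv=\int_0^1m(p)\,dp.$$
We claim that, for $0<p<p'\le1$,
$$m(p)(p'-p)\le p'\gamma(p')-p\,\gamma(p). \tag{6}$$

Write $b=\gamma(p)$ and $b'=\gamma(p')$. If $m(p)\le b$, then (6) follows from $b\le b'$. Otherwise take any $v_0\in(b,m(p))$. For both bidders, $F_i(v_0)<p\le B_i(b)$. So each of them, with positive probability, bids at most $b$ and has a value above $v_0$.

By Lemma 3 and independence, this forces $b>\underline b$. Continuity then gives $\min(B_1(b),B_2(b))=p$, say $B_2(b)=p$. Choose a best-response pair $(v,\beta)$ for bidder 1 with $\beta\le b$ and $v>v_0$. Then
$$(v-b')p'\le(v-b)p.$$
For $v<b'$ this holds because the left side is negative. For $v\ge b'$ it follows from Lemma 2(b), since $X_1(b')=B_2(b')\ge p'$. Thus $v_0(p'-p)\le p'b'-pb$, and letting $v_0\uparrow m(p)$ proves (6).

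The function $m$ is bounded and monotone. Summing (6) over fine partitions of $[\varepsilon,1]$ and letting $\varepsilon\downarrow0$ gives $\int_0^1m(p)\,dp\le\gamma(1)=\bar b$. ∎

*Proof of Theorem 2.* With two bidders, $H=X_1X_2$. Lemma 2(a) therefore gives $H(b)\le(1-\bar b)^2/(1-b)^2$ on $(\underline b,\bar b)$. Hence
$$R=\bar b-\int_0^{\bar b}H(b)\,db\ge\bar b-\bar b(1-\bar b)=\bar b^{\,2}\ge S^2.$$
Example 1 attains equality. ∎

## 5 Regular value distributions

As $u\to1$, the ratio $R/S$ tends to zero in Example 1 and to infinity in Example 2. A multiplicative comparison thus needs an assumption on the distributions.

A distribution $F$ is *quasi-regular* if $v(1-F(v))/F(v)$ is nonincreasing on $\{v>0:F(v)>0\}$. The name is due to Feng and Jin (2024), and the condition is the inscribed triangle property of Hartline and Roughgarden (2014). Every distribution that is regular in Myerson's sense is quasi-regular. Indeed, its revenue $r(q)$ is concave in the probability of sale $q$ and satisfies $r(1)\ge0$, so $r(q)/(1-q)$ is nondecreasing.

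**Theorem 3.** *If all value distributions are quasi-regular, then $R\ge S/16$ in every equilibrium. In contrast, $R/S$ is unbounded over equilibria with two regular bidders.*

### 5.1 The first-price guarantee

Example 1 relies on a gap in the weak bidders' values. Quasi-regularity rules out such gaps. If weak bidders often have high values, then even more often they have moderate values, and a strong bidder finds it worthwhile to outbid those types.

By Lemma 3 we may assume $\underline b<\bar b$, so $R>0$. Put $x=5R/2$.

*Step 1: a reference bid.* If $(x-b)H(b)\le x/4$ for all $b$, then
$$R\ge\int_0^{3x/4}\Big(1-\frac{x}{4(x-b)}\Big)db=\frac{3-\log4}{4}\,x>\frac25\,x=R,$$
which is impossible. Let $\beta$ maximize $(x-b)H(b)$ on $[0,x]$; a maximizer exists by upper semicontinuity. Then $\underline b\le\beta\le\bar b$, $\beta<x$, and $H(\beta)\ge1/4$.

Let $w_i$ be the essential supremum of $v_i$ conditional on $b_i\le\beta$, so that $F_i(w_i)\ge B_i(\beta)$. Label the bidders so that $w_1\ge w_2\ge\dots\ge w_n$, and set
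$$y=\max\{w_1,x\},\qquad w=\max\{w_2,x\},\qquad \nu=y/w\ge1 .$$

*Step 2: $w\le x(1+1/\nu)$.* This is immediate if $w=x$. Otherwise $w_1\ge w_2>x>\beta$. By Lemma 3 we then have $\beta>\underline b$, so nobody has an atom at $\beta$.

For $i=1,2$, choose best-response pairs $(z_i,\beta_i)$ with $\beta_i<\beta$ and with $z_i>x$ arbitrarily close to $w_i$. Choose $b$ with $\max\{\underline b,\beta_1,\beta_2\}<b<\beta$. The definition of $\beta$ and inequality (3) give
$$1-\frac{\beta-b}{x-b}\ \ge\ \frac{H(b)}{H(\beta)}\ \ge\ \frac{X_1(b)X_2(b)}{X_1(\beta)X_2(\beta)}\ \ge\ 1-\frac{\beta-b}{z_1-b}-\frac{\beta-b}{z_2-b}.$$
Since $(x-b)/(z_i-b)\le x/z_i$, it follows that $x/z_1+x/z_2\ge1$. In the limit, $x/y+x/w\ge1$, as claimed.

*Step 3: tail bounds.* Define the odds
$$o_1=\frac{1-F_1(y)}{F_1(y)},\qquad o_i=\frac{1-F_i(w)}{F_i(w)}\quad(i\ge2),$$
and let $1+\alpha=\prod_{i\ge2}(1+o_i)$. Then
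$$K:=\prod_i(1+o_i)\le\frac1{H(\beta)}\le4,\qquad \alpha\le3,\qquad X_1(\beta)\le\frac1{1+\alpha}.$$
For $i\ge2$ and $\tau\ge w$, quasi-regularity gives $1/F_i(\tau)\le1+o_iw/\tau$. The polynomial $\prod_{i\ge2}(1+o_ir)$ is convex on $[0,1]$, so
$$\prod_{i\ge2}F_i(\tau)\ge\frac1{1+\alpha w/\tau}\qquad(\tau\ge w). \tag{7}$$

*Step 4: $\alpha\nu\le4(1+\alpha)$.* This is trivial if $\nu\le2$. If $\nu>2$, then $y=w_1>2w$. Take best-response pairs for bidder 1 with bids at most $\beta$ and values $z$ tending to $y$. By Lemma 2(b),
$$(z-2w)X_1(2w)\le(z-\beta)X_1(\beta)\le\frac z{1+\alpha}.$$
Nobody overbids, so (7) gives $X_1(2w)\ge1/(1+\alpha/2)$. In the limit, $(\nu-2)(1+\alpha)\le\nu(1+\alpha/2)$, which is the claim.

*Step 5: integration.* We split $S=\int_0^\infty\Pr(Z>\tau)\,d\tau$ at $w$ and $y$. The interval $[0,w]$ contributes at most $w$.

The event $Z>\tau$ requires $v_i>\tau$ for some $i\ge2$. By (7), the interval $[w,y]$ contributes at most $wJ$, where
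$$J=\alpha\log\Big(1+\frac{\nu-1}{1+\alpha}\Big).$$
Since $\alpha\le3$, we have $J\le\frac34(\nu-1)$. If $\alpha>0$, Step 4 also gives $J\le\alpha\log(1+4/\alpha)\le3\log(7/3)<2.55$. If $\alpha=0$, then $J=0$.

For $\tau\ge y$, quasi-regularity gives $1-F_1(\tau)\le o_1y/\tau$, and $1-F_i(\tau)\le o_iw/\tau$ for $i\ge2$. By a union bound over pairs of bidders, $[y,\infty)$ contributes at most
$$w\sum_{i<k}o_io_k\le w\Big(K-1-\sum_io_i\Big)\le w(K-1-\log K)\le w(3-\log4)<1.62\,w .$$
Adding the three parts and using Step 2,
$$S\le x\Big(1+\frac1\nu\Big)\Big(2.62+\min\big\{\tfrac34(\nu-1),\,2.55\big\}\Big).$$
On $1\le\nu\le4.4$, the coefficient of $x$ equals $2.62+0.75\nu+1.87/\nu$. This function is convex, with endpoint values $5.24$ and $6.345$. For $\nu\ge4.4$, the coefficient is decreasing. Hence $S\le6.345\,x<16R$, which proves the first part of Theorem 3.

### 5.2 No guarantee for the second-price auction

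Let bidder 1 have value 1. For a small $a>0$, let $F_2(v)=v/(v+a)$ on $[0,1)$, with the remaining mass at 1. Bidder 2's virtual value is $-a$ below 1, so both distributions are regular. We have $S=a\log(1+1/a)$.

Appendix A.4 constructs an equilibrium in which the price is always at least $\sqrt{a^2+a}-a$. Therefore
$$\frac RS\ge\frac{\sqrt a-a}{a\log(1+1/a)}\longrightarrow\infty\qquad\text{as } a\downarrow0 .$$
This completes the proof of Theorem 3.

## 6 Discussion

### 6.1 Bounds relative to the surplus

Theorem 1 measures the difference against the largest possible value. When high values are rare, the efficient surplus $W=\mathbb E[V]$ is a more informative scale.

**Proposition 3.** *In every equilibrium, $R-S\le W/e$ and $S-R\le W/2$.*

*Proof.* See Appendix A.5. ∎

Examples 1 and 2 have $W=1$. Thus the first constant is sharp, and the best second constant lies in $[1/e,1/2]$.

### 6.2 Reserve prices

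Suppose that both auctions have the same reserve price $r<1$, and that a bidder participates exactly when his value is at least $r$. Replace values by $(v_i-r)^+$ and bids by $(b_i-r)^+$, counting abstention as a bid of zero. Conditions (1) and (T) continue to hold.

Each revenue equals $r\Pr(V\ge r)$ plus the corresponding revenue of the shifted model. After rescaling, Theorem 1 shows that the two revenues differ by at most $(1-r)/e$.

### 6.3 Remaining constants

Three quantities are not pinned down by our results. For a fixed $n\ge3$, we only know that the largest loss lies between $(1-1/n)^n$ and $1/e$. For $n\ge3$ and $S>1-1/e$, we have not found the smallest compatible $R$. Finally, we have not tried to optimize the constant $1/16$ in Theorem 3, and we do not expect it to be sharp.

## 7 Conclusion

Asymmetry among bidders with independent private values can separate the revenues of the two standard auctions by $1/e$ of the largest possible value, and by no more. With an unrestricted number of bidders, the worst case is equally large in the two directions. Regularity breaks this symmetry in relative terms: it protects a constant share of the second-price revenue for a seller who runs a first-price auction, but gives no such protection for the opposite choice.

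## Appendix

## A Omitted proofs

### A.1 Proof of Lemma 1

*Margins.* Let $\underline b<c<c'$. By (1), every best-response pair $(v,\beta)$ with $\beta\ge c'$ satisfies
$$v-\beta\ge(v-\beta)X_i(\beta)\ge(v-c)X_i(c)\ge(c'-c)H(c)>0. \tag{8}$$
Taking $c'<\bar b$ shows that $\bar b<1$. Also, if $(v,m)$ is a best-response pair for $i$ with $m>\underline b$, then
$$X_i(b)\le X_i(m)\,\frac{v-m}{v-b}<X_i(m)\qquad\text{for all } b<m. \tag{9}$$

*No atoms.* Suppose that bidder $i$ has an atom at $m>\underline b$. If another bidder also had an atom there, then with positive probability both would submit the highest bid $m$ with values above $m$. This contradicts (T).

Hence, by (9), some $k\ne i$ has best-response pairs $(v^r,\beta^r)$ with $\beta^r<m$ and $\beta^r\to m$. By (1) and (8),
$$\frac{X_k(\beta^r)}{X_k(m)}\ge\frac{v^r-m}{v^r-\beta^r}\longrightarrow1 .$$
But the left side is at most $B_i(m^-)/B_i(m)<1$, a contradiction.

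*At least two active bidders.* For $m\in(\underline b,\bar b]$, let $A(m)$ be the set of bidders whose bid support contains $m$. Let $i\in A(m)$. Taking limits of best-response pairs, and using (8) and continuity, we obtain $\psi_i\in(m,1]$ such that $(\psi_i,m)$ is a best-response pair for $i$. By (9), $A(m)$ then contains another bidder.

Suppose that $A(m)$ is empty, and let $m'$ be the smallest point above $m$ in the union of the supports. Applying (9) at $m'$ shows that some bidder has mass in $(m,m']$. This would be an atom at $m'$, which is impossible. Hence $|A(m)|\ge2$.

*Inequality (2) near $m$.* For $i\in A(m)$, inequality (2) is (1) with $\psi=\psi_i$. For a bidder outside $A(m)$, the rival bid distribution is a constant multiple of $H$ near $m$. So it suffices to prove (2) for $H$ near $m$.

Let $k=|A(m)|$ and $z=b-m$. For $i\in A(m)$, let $c_i=1/(\psi_i-m)$, so that $X_i(m)/X_i(b)\ge1-c_iz$. Near $m$, the product $\prod_{i\in A(m)}X_i$ is a constant multiple of $H^{k-1}$. For small $|z|$, therefore,
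$$\Big(\frac{H(m)}{H(b)}\Big)^{k-1}\ge\prod_{i\in A(m)}(1-c_iz).$$
Define
$$c=\max\Big\{\max_i c_i,\ \frac{\sum_ic_i}{k-1}\Big\},\qquad \theta=\frac{\sum_ic_i}{(k-1)c}\le1 .$$
The weighted arithmetic–geometric mean inequality gives $1-c_iz\ge(1-cz)^{c_i/c}$. Hence $H(m)/H(b)\ge(1-cz)^\theta$. If $\theta=1$ or $z\ge0$, this is at least $1-cz$.

In the remaining case, $z<0$ and $c=c_i$ for some $i$. Then
$$\frac{H(m)}{H(b)}\ge\frac{X_i(m)}{X_i(b)}\ge1-cz .$$
So (2) holds near $m$ with $\psi=m+1/c$. We have $\psi\le\min_i\psi_i\le1$.

*Convexity.* We have shown that the continuous function $1/X_i$ has a local supporting line at every point of $(\underline b,\bar b]$. Suppose that it exceeds one of its chords. Consider the leftmost maximizer of the difference, which is an interior point. The local supporting line of the difference must be horizontal there, so nearby points to the left are maximizers too. This is a contradiction.

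Thus $1/X_i$ is convex. Its local supporting lines are then global, which proves (2). ∎

### A.2 Proof of Lemma 2

(a) By (2) with $m=b'$,
$$\frac{X_i(b)}{X_i(b')}\le\frac{\psi-b'}{\psi-b}\le\frac{1-b'}{1-b}.$$

(b) Since $v>\underline b$, a bid in $(\underline b,v)$ yields a positive payoff. So $U=(v-\beta)X_i(\beta)>0$. Together with $B_i(\beta)>0$, this gives $H(\beta)>0$, and hence $\beta\ge\underline b$.

On $[\bar b,\infty)$ we have $X_i=1$, and monotonicity is clear. On $[\beta,\bar b]$, consider
$$c\ \longmapsto\ \frac1{X_i(c)}-\frac{v-c}{U}.$$
This function is convex by Lemma 1, using right-continuity if $\beta=\underline b$. It is nonnegative by (1), and it vanishes at $\beta$. It is therefore nondecreasing. For $\beta\le b<b'\le\min\{v,\bar b\}$, we obtain
$$\frac{X_i(b)}{X_i(b')}\ge1-\frac{(b'-b)X_i(b)}{U}\ge1-\frac{b'-b}{v-b}=\frac{v-b'}{v-b},$$
where the second inequality uses (1). ∎

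### A.3 Proof of Lemma 3

By Lemma 2(b), a bidder with a value above $\underline b$ bids at least $\underline b$. If $P=\underline b$, every such bidder submits a highest bid and has a value above it. By (T), there is at most one of them. This proves the first claim.

If $H(\underline b)>0$, the first claim gives
$$D(b)\le\frac{H(b)-H(\underline b)}{H(\underline b)}\longrightarrow0 .$$

If $H(\underline b)=0$, choose $j$ with $B_j(\underline b)=0$. Then $X_k(b)\to0$ as $b\downarrow\underline b$, for every $k\ne j$. Fix $c>\underline b$. By (1), a best-response pair $(v,\beta)$ for $k$ with $\beta\le b$ satisfies $v\le c+X_k(b)/H(c)$. On the event $P\le b$, therefore,
$$Z\le\max_{k\ne j}v_k\le c+\frac{\max_{k\ne j}X_k(b)}{H(c)} .$$
Since $P\ge\underline b$, we get $\limsup_{b\downarrow\underline b}D(b)\le c-\underline b$. Now let $c\downarrow\underline b$. ∎

### A.4 The equilibrium in Section 5.2

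The function $(1-b)F_2(b)$ has the unique maximizer $t=\sqrt{a^2+a}-a$ on $[0,1]$. Let $u$ be its maximum. Set $B_2=F_2$ on $[0,t]$, and $B_2(b)=u/(1-b)$ on $[t,1-u]$.

Couple bidder 2's values and bids by quantiles. Types below $t$ then bid their values. A bid $b\in[t,1-u]$ comes from the value
$$\psi(b)=\min\{v:F_2(v)\ge B_2(b)\}.$$
The function $\psi$ is continuous and nondecreasing, with $\psi(t)=t$. For $b>t$ we have $B_2(b)>F_2(b)$, so $\psi(b)>b$.

Let $B_1=0$ on $[0,t]$, and let
$$B_1(b)=\exp\Big(-\int_b^{1-u}\frac{dc}{\psi(c)-c}\Big),\qquad t<b\le1-u .$$
Since $\psi$ is Lipschitz near $t$, the integral diverges as $b\downarrow t$. So $B_1$ is a continuous distribution function.

Bidder 1 earns $u$ on $[t,1-u]$ and no more elsewhere. A type of bidder 2 with $v\le t$ cannot win at a profit. For $v=\psi(b)$ with $b>t$, the derivative of $\log[(v-c)B_1(c)]$ on $(t,\min\{v,1-u\})$ is
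$$\frac1{\psi(c)-c}-\frac1{v-c}.$$
It is nonnegative for $c<b$ and nonpositive for $c>b$. Bids above $1-u$ are never better than $1-u$. Hence $b$ is optimal, the strategies form an equilibrium, and $P\ge t$. ∎

### A.5 Proof of Proposition 3

Integrate the first bound in (4) over $b\in[0,\beta]$. The conditional expectation of $P-Y$ is then at most $v\,g(\beta/v)\le v/e$, where $v$ is the winner's value (it is zero if $v=0$). Hence $R-S\le W/e$.

For the other direction, we may assume $\underline b<\bar b$ by Lemma 3. Let
$$E(b)=\mathbb E\big[(Z-P)^+\mathbf 1\{P\le b\}\big],$$
and use the marking construction from Proposition 1. The increment $E(b')-E(b)$ equals $H(b')$ times the expectation of $(Z'-P')^+$ on the event that someone is marked. That event has probability $1-H(b)/H(b')$.

Let $k\ne j$ be a bidder with value $Z$ in the original profile. If only $j$ is marked, then $(Z'-P')^+\le(Z-b)^+$, and this event has probability at most $1-\rho_k$. If a single other bidder is marked, then $(Z'-P')^+\le(V-b)^+$, and this event has probability at most $1-\rho_j$. Applying (3) to both $j$ and $k$, and using $Z\le V$, we obtain
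$$E(b')-E(b)\le\mathbb E_b\Big[\min\big\{2(b'-b)H(b'),\ (V-b)^+\big(H(b')-H(b)\big)\big\}\Big]+\eta^2 . \tag{10}$$

As in Chen, Jin, Lu and Tang (2026), we may replace the conditional law of $V$ by its unconditional law. To see this, let $(v,\beta)$ and $(v',\beta')$ be best-response pairs for $i$ with $\beta\le b<\beta'\le\bar b$. Adding the two instances of (1) gives
$$(v'-v)\big(X_i(\beta')-X_i(\beta)\big)\ge0 .$$
By Lemma 2(a), $X_i(\beta')>X_i(b)\ge X_i(\beta)$, so $v\le v'$. Conditioning on $P\le b$ therefore lowers each value in the sense of first-order stochastic dominance. The integrand in (10) is nondecreasing in $V$, so the replacement can only increase the bound.

Put $\lambda_v(b)=(1-2b/v)^+$ for $v>0$, and $\lambda_0=0$. Bound the minimum in (10) by the average of its two arguments, with weights $\lambda_V(b)$ and $1-\lambda_V(b)$. Sum over fine partitions as in Proposition 1, using bounded convergence and $E(\underline b^+)=0$. This gives $\mathbb E[(Z-P)^+]\le\mathbb E[\Phi(V)]$, where
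$$\begin{aligned}
\Phi(v)&=\int_{\underline b}^{\bar b}2\lambda_v(b)H(b)\,db+\int_{(\underline b,\bar b]}(1-\lambda_v(b))(v-b)^+\,dH(b)\\
&\le\mathbb E\Big[\int_P^\infty2\lambda_v(b)\,db+(1-\lambda_v(P))(v-P)^+\Big].
\end{aligned}$$
Clearly $\Phi(0)=0$. Let $v>0$. If $P\le v/2$, the expression in brackets equals
$$\frac v2\Big(1-\frac{2P}v\Big)^2+\frac{2P}v\,(v-P)=\frac v2 .$$
If $P>v/2$, it equals $(v-P)^+\le v/2$. Thus $\Phi(v)\le v/2$, and $S-R\le W/2$. ∎
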